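\documentclass[11pt]{article}
\usepackage{times,amsmath,amsfonts,amssymb,amsthm,fullpage}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\model}{\mathcal{M}}
\newcommand{\Sw}{\mathbb{S}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\pb}{\bar{p}}
\newcommand{\Pb}{\bar{P}}
\newcommand{\psw}{p_{\mathrm{sw}}}
\newcommand{\Psw}{P_{\mathrm{sw}}}
\newcommand{\pim}{\pi_{\mathrm{M}}}
\newcommand{\pik}{\pi_{\mathrm{K}}}
\newcommand{\pit}{\pi_{\mathrm{T}}}
\newcommand{\dif}{\,\mathrm{d}}

\title{Overlap Instead of Separation:\\
{\em A Short Proof that the Switch Distribution is Consistent}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Erven, Gr\"unwald and De Rooij proved that the switch distribution
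selects the true model in the limit, with probability one. Their proof
combines a condition on the prior, a topological construction of a separating
event, and a convergence theorem for likelihood ratios. We give a one-page
proof that needs none of the three. It bounds the probability of ever going
wrong after time $n$ by the \emph{overlap} of densities for the first $n$
outcomes, and then applies dominated convergence. The resulting theorem is
stronger than the original: the prior need only give positive mass to using
the true model throughout. The same argument covers non-Bayesian prediction
strategies. As a complement, we give a short direct proof of the optimal risk
bound for histograms.
\end{abstract}

\section{Introduction: Separation and Overlap}

Model selection methods in the style of BIC tend to identify the true model
when there is one, whereas methods in the style of AIC tend to predict better
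when there is none. \citet{EGR08} showed that their \emph{switch distribution}
can do both. It is a Bayesian mixture of strategies that move from one model
to another finitely many times. Their main theorem on model selection
(Theorem~1 of their paper) says that the posterior probability of the model in
current use concentrates on the true model. Our purpose is to prove that
theorem more simply.

\subsection{Why Overlap Helps}

The hypothesis of the theorem is that, after any history, two different models
can be told apart by some event in the infinite future. The original proof
assembles these events into a single event, which separates the true model
from all strategies that end in a wrong one. This creates three tasks. There
may be uncountably many histories, so the assembled event has to be made
measurable. Separation at infinity has to be turned back into a statement
about finite samples. And strategies that use a wrong model now, but the true
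model later, are not covered and have to be controlled by an assumption on the
prior.

All three tasks disappear if we work with the overlap
$\int\min\{p(x^n),q(x^n)\}\dif x^n$ of two densities. Overlaps are numbers, so
we can integrate them over histories without assembling any events. The
overlap at time $n$ controls the likelihood ratio at all later times. Finally,
a strategy contributes no more to the overlap than its prior mass, so we may
treat the strategies one at a time; and any single strategy that ends in the
true model stops contributing after its last switch.

\subsection{Organization}

Section~\ref{sec:switch} recalls the definitions, and
Section~\ref{sec:consistency} states the consistency theorem and its
non-Bayesian variant. Section~\ref{sec:risk} states the risk bound for
histograms. In Section~\ref{sec:earlier} we compare our argument with the
original and identify the ideas that we borrow. Proofs are collected in
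Appendix~\ref{app:proofs}. The whole proof of the main theorem is
Appendix~\ref{app:main}, which can be read directly after the statement of
Theorem~\ref{thm:main}.

\section{Model Selection with the Switch Distribution}
\label{sec:switch}

\subsection{Preliminaries}

We use the setting of \citet{EGR08}. Outcomes $X_1,X_2,\ldots$ lie in
$\X\subseteq\mathbb{R}^d$. Densities and integrals refer to Lebesgue measure,
or to counting measure if $\X$ is countable. We abbreviate
$x^n=(x_1,\ldots,x_n)$ and $x_{t+1}^n=(x_{t+1},\ldots,x_n)$.

A \emph{prediction strategy} $p$ specifies a density $p(x_{n+1}\mid x^n)$ for
every $n\geq0$ and every history $x^n$, in a measurable way. Products of these
predictions give densities $p(x^n)$ and $p(x_{t+1}^n\mid x^t)$, with
$p(x^0)=1$. They are the marginal densities of a distribution $P$ for the
whole sequence, and of a distribution $P(\cdot\mid x^t)$ for the future
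$X_{t+1},X_{t+2},\ldots$ We write $P\perp Q$ if $P$ and $Q$ are mutually
singular, meaning that $P(A^c)=Q(A)=0$ for some event $A$.

A \emph{cylinder} is an event that depends on finitely many outcomes. Besides
Tonelli's theorem and dominated convergence, we use one basic fact of measure
theory \citep[\S13, Theorem~D]{Halmos50}: for every finite measure $\nu$ on
infinite sequences, every event $A$ and every $\delta>0$, there is a cylinder
$C$ with $\nu(A\mathbin{\triangle}C)<\delta$. (The events that can be
approximated in this way form a $\sigma$-algebra containing the cylinders.)

Each model $\model_k=\{p_\theta:\theta\in\Theta_k\}$ in a finite or countably
infinite list is represented by a prediction strategy $\pb_k$. This strategy
is \emph{Bayesian}, with prior $w_k$, if
\begin{equation}\label{eq:bayes}
  \Pb_k(A)=\int_{\Theta_k}P_\theta(A)\,w_k(\mathrm{d}\theta)
  \qquad\text{for all events $A$.}
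\end{equation}

\subsection{Switching between Models}

Let $\Sw$ be the countable set of all finite sequences
$\s=((t_1,k_1),\ldots,(t_m,k_m))$, where $m\geq1$, the \emph{switch-points}
$0=t_1<\cdots<t_m$ are integers, and the $k_i$ are model indices. Put
$K_{n+1}(\s)=k_i$ for the largest $i$ with $t_i\leq n$. The strategy $q_\s$,
with distribution $Q_\s$, predicts by
\[
  q_\s(x_{n+1}\mid x^n)=\pb_{K_{n+1}(\s)}(x_{n+1}\mid x^n).
\]

\begin{definition}[\citealp{EGR08}]
The \emph{switch distribution} for a probability mass function $\pi$ on $\Sw$
is the joint distribution $\Psw$ of the data and $\s$ with densities
$\psw(x^n,\s)=\pi(\s)q_\s(x^n)$.
\end{definition}

The marginal density of the data is $\psw(x^n)=\sum_\s\pi(\s)q_\s(x^n)$. Given
$x^n$, one selects a model $k$ that maximizes the posterior probability
\[
  \pi(K_{n+1}=k\mid x^n)
  =\frac{1}{\psw(x^n)}\sum_{\s:\,K_{n+1}(\s)=k}\pi(\s)q_\s(x^n).
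\]

\section{Consistency}
\label{sec:consistency}

Fix a model index $k^*$, and let $\pi_0=\pi\big(((0,k^*))\big)$ be the prior
mass of the strategy that always uses $\pb_{k^*}$. We say that a prediction
strategy $p$ is \emph{distinguishable from the other models} if
\begin{equation}\label{eq:singular}
  P(\cdot\mid x^t)\perp\Pb_k(\cdot\mid x^t)
  \qquad\text{for all $k\neq k^*$, $t\geq0$ and $x^t\in\X^t$.}
\end{equation}

\begin{theorem}[Consistency]\label{thm:main}
Assume that $\pi_0>0$, and that $\pb_{k^*}$ is Bayesian with prior $w_{k^*}$
and distinguishable from the other models. Then $w_{k^*}$-almost every
$\theta^*\in\Theta_{k^*}$ satisfies
\begin{equation}\label{eq:consistent}
  P_{\theta^*}\Big(\lim_{n\to\infty}\pi(K_{n+1}=k^*\mid X^n)=1\Big)=1.
\end{equation}
\end{theorem}

This contains Theorem~1 of \citet{EGR08}, which makes these assumptions for
every $k^*$ and draws the same conclusion. That theorem also requires a
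constant $c$ such that
\begin{equation}\label{eq:extension}
  \pi(E_\s)\leq c\,\pi(\s)\qquad\text{for all $\s\in\Sw$,}
\end{equation}
where $E_\s$ consists of the sequences that have $\s$ as a proper prefix. To
see what is gained by dropping \eqref{eq:extension}, consider priors of the
form
\begin{equation}\label{eq:prior}
  \pi(\s)=\pim(m)\,\pik(k_1)\prod_{i=2}^m\pit(t_i\mid t_i>t_{i-1})\,\pik(k_i),
\end{equation}
where $\pim$, $\pik$ and $\pit$ have full support. For $\pim(m)=1/(m(m+1))$ we
get $\pi(E_\s)=m\,\pi(\s)$. Thus \eqref{eq:extension} fails, but
Theorem~\ref{thm:main} still applies.

The strategy $\pb_{k^*}$ need not itself be Bayesian. It is enough that it
keeps up with one that is.

\paragraph{Condition}
There is a Bayesian strategy $p$ for $\model_{k^*}$, with prior $w$, that is
distinguishable from the other models, and a set
$\Theta'\subseteq\Theta_{k^*}$ such that, for all $\theta\in\Theta'$,
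\begin{equation}\label{eq:keepup}
  P_\theta\Big(\text{there is an $\eta>0$ with }
  \pb_{k^*}(X^n)\geq\eta\,p(X^n)\text{ for all $n$}\Big)=1.
\end{equation}

\begin{theorem}[Consistency for Non-Bayesian Strategies]\label{thm:nonbayes}
If $\pi_0>0$ and the condition holds, then \eqref{eq:consistent} holds for all
$\theta^*\in\Theta'$ outside a set of $w$-measure zero.
\end{theorem}

The assumptions of Theorem~2 of \citet{EGR08} imply our condition, with
$\Theta'$ the interior of $\Theta_{k^*}$ and with a prior $w$ that has a
positive density. We therefore recover their conclusion at Lebesgue-almost
every interior point. (Their assumption of the type \eqref{eq:keepup} is made
only in the interior, so their formulation tacitly neglects the boundary.)

\section{Risk Convergence for Histograms}
\label{sec:risk}

The other half of the case for the switch distribution is that it predicts
well. Its basic instance, Theorem~4 of \citet{EGR08}, also has a short direct
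proof, which is independent of our results on consistency.

Fix $0<c_0<1<c_1$ and $c_2>0$. Let $\model^*$ contain the i.i.d.\
distributions for outcomes in $[0,1]$ whose density $f$ satisfies
$c_0\leq f\leq c_1$ and $|f'|\leq c_2$. For $P^*\in\model^*$ with density $f$,
the risk of a strategy $q$ on the $i$th outcome, in nats, is
\[
  r_i(P^*,Q)=E_{P^*}\left[\ln\frac{f(X_i)}{q(X_i\mid X^{i-1})}\right].
\]
Divide $[0,1]$ into $k$ bins of equal width, and let
\begin{equation}\label{eq:histogram}
  \pb_k(x\mid x^{i-1})=k\cdot\frac{N+1}{i-1+k},
\end{equation}
where $N$ counts the outcomes in $x^{i-1}$ that share a bin with $x$.

\begin{theorem}\label{thm:histogram}
Let $\Psw$ combine the strategies \eqref{eq:histogram} using a prior
\eqref{eq:prior} with $-\ln\pim(m)=O(m)$, $-\ln\pik(k)=O(\ln k)$ and
$-\ln\pit(t)=O(\ln t)$. Then
\[
  \sup_{P^*\in\model^*}\sum_{i=1}^n r_i(P^*,\Psw)
  \leq 3\big(1+4c_2^2/c_0\big)\,n^{1/3}+O\big((\ln n)^2\big).
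\]
\end{theorem}

The order $n^{1/3}$ is minimax optimal \citep{YuSpeed92}.

\section{Relation to Earlier Work}
\label{sec:earlier}

\subsection{The Original Proof}

The switch distribution first appeared in \citep{EGR07}. We compare with the
full proof of consistency in \citep{EGR08}, to which all cited theorem numbers
refer; we have not examined its presentation in the journal version
\citep{EGR12}. Later work includes a description by hidden Markov models
\citep{KoolenDeRooij08} and a risk analysis for two nested models
\citep{PasGrunwald14}, which quotes the consistency theorem. We know of no
other proof of the general theorem.

The proof in \citep{EGR08} has four stages.
\begin{enumerate}
\item Assumption \eqref{eq:extension} is used to replace the strategies that
are wrong at time $n$ by those that are wrong in the limit.
\item A lemma due to Harremo\"es shows that each of the latter is singular
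with respect to $\Pb_{k^*}$. Its proof uses outer regularity, a countable base
for the topology, a measurable partition of the histories, and a limit
superior of approximately separating events.
\item Singularity is passed on to the countable mixture of these strategies.
\item Lemma~3.1 of \citet{Barron85} is invoked to conclude that the likelihood
ratio tends to zero almost surely.
\end{enumerate}
One could shorten the second stage by quoting the existence of jointly
measurable Radon--Nikodym derivatives for kernels. That result, like the one
in the fourth stage, is normally derived from the martingale convergence
theorem, and the other stages would remain. Our proof consists of one limit
(Lemma~\ref{lem:overlap}) and one inequality (\eqref{eq:key} in
Lemma~\ref{lem:wrong}). It uses no topology, no martingale convergence and no
Radon--Nikodym theorem, and it treats countable and continuous sample spaces
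alike.

\subsection{Borrowed Ideas}

The tools are classical. Characterizing singularity by the vanishing of an
affinity between finite-dimensional densities goes back to \citet{Kakutani48}
and \citet{Kraft55}, and the overlap is the testing affinity of
\citet{LeCam86}. Splitting an event according to the first time that a
likelihood ratio crosses a level is the argument behind the maximal inequality
of \citet{Ville39}. \citet{Walker04} bounds a posterior by a countable sum of
Hellinger-type terms, assuming that the square roots of the prior masses are
summable; with the overlap, the masses themselves serve as the dominating
series. The passage from the Bayesian marginal to almost every parameter is
due to \citet{Doob49}. That passage and the bound $\psw\geq\pi_0\pb_{k^*}$ are
used here exactly as in \citep{EGR08}. Our contribution is to combine these
tools so that the four stages, and assumption \eqref{eq:extension}, are no
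longer needed.

For Theorem~\ref{thm:histogram} we keep the geometrically spaced switch-points
of \citet{EGR08}. We bypass their oracle lemmas, and replace their appeal to
an extension of a risk bound of \citet{RSY92} by a standard binomial
calculation for the Laplace estimator.

\section{Conclusion and Future Work}

Consistency of the switch distribution rests on two facts: every strategy
eventually stops switching, and a strategy that stops at a wrong model has
vanishing overlap with the true one. Beyond $\pi_0>0$, the shape of the prior
plays no role. The proof also suggests a route to rates. Inequality
\eqref{eq:key} holds at every sample size, so estimates of the overlaps for
specific models would bound the $\Pb_{k^*}$-probability of selecting a wrong
model at any time after $n$. Bounds under an individual $P_{\theta^*}$ would
need further assumptions on the models.

\appendix
\section{Proofs}
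\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Let $p$ be a strategy that satisfies \eqref{eq:singular}; for
Theorem~\ref{thm:main} it will be $\pb_{k^*}$. Its overlap with $q_\s$ is
\[
  a_n(\s)=\int\min\{p(x^n),q_\s(x^n)\}\dif x^n .
\]

\begin{lemma}\label{lem:overlap}
If the last pair $(t,k)$ of $\s$ has $k\neq k^*$, then $a_n(\s)\to0$.
\end{lemma}

\begin{proof}
For $n>t$ we have $a_n(\s)=\int g_n(x^t)\dif x^t$ (with no integral if $t=0$),
where
\[
  g_n(x^t)=\int\min\{p(x^n),q_\s(x^n)\}\dif x_{t+1}^n\;\leq\;p(x^t).
\]
By dominated convergence, it suffices to show that $g_n(x^t)\to0$ for each
fixed $x^t$. As functions of $x_{t+1}^n$, the two terms in the minimum are
marginal densities of the finite measures $\alpha=p(x^t)P(\cdot\mid x^t)$ and
$\beta=q_\s(x^t)\Pb_k(\cdot\mid x^t)$. By \eqref{eq:singular}, some event $A$
has $\alpha(A^c)=\beta(A)=0$. Given $\delta>0$, choose a cylinder $C$ with
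$(\alpha+\beta)(A\mathbin{\triangle}C)<\delta$. For all $n$ so large that $C$
depends only on $x_{t+1}^n$, bounding the minimum by its first term off $C$
and by its second term on $C$ gives
$g_n(x^t)\leq\alpha(C^c)+\beta(C)<\delta$.
\end{proof}

Now let $b_n(x^n)=\sum_{\s:\,K_{n+1}(\s)\neq k^*}\pi(\s)q_\s(x^n)$ be the
weight of the wrong models at time $n$.

\begin{lemma}\label{lem:wrong}
For every prior $\pi$, we have $b_n(X^n)/p(X^n)\to0$ with $P$-probability one.
\end{lemma}

\begin{proof}
Fix $0<\epsilon\leq1$ and $n\geq1$. Let $B_n$ be the set of $\s$ such that
$K_{j+1}(\s)\neq k^*$ for some $j\geq n$. The measure
$R=\sum_{\s\in B_n}\pi(\s)Q_\s$ has marginal densities
$r(x^j)=\sum_{\s\in B_n}\pi(\s)q_\s(x^j)$, and $r(x^j)\geq b_j(x^j)$ for all
$j\geq n$.

Let $F_j$ be the event that $j$ is the first time, from $n$ onwards, at which
$r(X^j)>\epsilon\,p(X^j)$. It depends only on $X^j$, so
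$\epsilon P(F_j)\leq R(F_j)$. Since $F_{n+1},F_{n+2},\ldots$ are disjoint
subsets of $F_n^c$,
\begin{align}
  \epsilon\,P\big(b_j(X^j)>\epsilon\,p(X^j)\text{ for some }j\geq n\big)
  &\leq\epsilon\sum_{j\geq n}P(F_j)
   \;\leq\;\epsilon P(F_n)+R(F_n^c)\notag\\
  &=\int\min\{\epsilon\,p(x^n),r(x^n)\}\dif x^n\notag\\
  &\leq\sum_{\s\in B_n}\min\{\pi(\s),a_n(\s)\}.\label{eq:key}
\end{align}
The last step uses $\min\{u,\sum_iv_i\}\leq\sum_i\min\{u,v_i\}$ for
nonnegative numbers, and the fact that $\int\min\{\epsilon p,\pi(\s)q_\s\}$ is
at most $\pi(\s)$ and at most $a_n(\s)$.

Let $n\to\infty$. If $\s$ ends in model $k^*$, then $\s\notin B_n$ for all
large $n$. Otherwise $a_n(\s)\to0$ by Lemma~\ref{lem:overlap}. So the
contribution of each $\s$ to \eqref{eq:key} tends to zero. It is bounded by
$\pi(\s)$, and hence the sum tends to zero by dominated convergence. It
follows that, with $P$-probability one, $b_j(X^j)\leq\epsilon\,p(X^j)$ for all
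large $j$. Take $\epsilon=1,\frac12,\frac13,\ldots$, and note that $p(X^j)>0$
for all $j$ with $P$-probability one.
\end{proof}

To prove the theorem, take $p=\pb_{k^*}$. Since
$\psw(x^n)\geq\pi_0\,\pb_{k^*}(x^n)$,
\begin{equation}\label{eq:posterior}
  \pi(K_{n+1}\neq k^*\mid X^n)=\frac{b_n(X^n)}{\psw(X^n)}
  \leq\frac{b_n(X^n)}{\pi_0\,\pb_{k^*}(X^n)}.
\end{equation}
By Lemma~\ref{lem:wrong}, this tends to zero outside an event $Z$ with
$\Pb_{k^*}(Z)=0$. By \eqref{eq:bayes}, $P_{\theta^*}(Z)=0$ for
$w_{k^*}$-almost every $\theta^*$.\qed

\subsection{Proof of Theorem~\ref{thm:nonbayes}}

Apply Lemma~\ref{lem:wrong} to the strategy $p$ from the condition. Because
$P=\int P_\theta\,w(\mathrm{d}\theta)$, for $w$-almost every $\theta^*$ we
have $b_n(X^n)/p(X^n)\to0$ with $P_{\theta^*}$-probability one. If also
$\theta^*\in\Theta'$, then \eqref{eq:keepup} shows that the right-hand side of
\eqref{eq:posterior} tends to zero with $P_{\theta^*}$-probability one.\qed

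\subsection{Proof of Theorem~\ref{thm:histogram}}

Let $P^*\in\model^*$ have density $f$, and put $L=c_2^2/c_0$. Let $f_k$ be the
density obtained by averaging $f$ over each of the $k$ bins. Then
$f_k\geq c_0$ and $|f-f_k|\leq c_2/k$, so
\[
  \int\frac{f^2}{f_k}=1+\int\frac{(f-f_k)^2}{f_k}\leq1+\frac{L}{k^2}.
\]
For fixed $x$, the count $N$ in \eqref{eq:histogram} is binomial with $i-1$
trials and success probability $u=f_k(x)/k$. Hence
$E[1/(N+1)]=(1-(1-u)^i)/(iu)\leq1/(iu)$, and Jensen's inequality gives
\begin{equation}\label{eq:risk}
  r_i(P^*,\Pb_k)
  \leq\ln E\left[\frac{f(X_i)}{\pb_k(X_i\mid X^{i-1})}\right]
  \leq\ln\left(\frac{i-1+k}{i}\int\frac{f^2}{f_k}\right)
  \leq\frac{k}{i}+\frac{L}{k^2}.
\end{equation}

Given $n$, choose $m$ with $8^{m-1}\leq n<8^m$, and let $\s$ consist of the
pairs $(t_j,k_j)=(8^{j-1}-1,\,2^{j-1})$ for $j=1,\ldots,m$. For $i\leq n$, the
strategy $q_\s$ predicts $X_i$ with a number of bins $k$ that satisfies
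$i^{1/3}/2<k\leq i^{1/3}$. By \eqref{eq:risk},
$r_i(P^*,Q_\s)\leq(1+4L)\,i^{-2/3}$. Using $\psw(x^n)\geq\pi(\s)q_\s(x^n)$, we
obtain
\[
  \sum_{i=1}^n r_i(P^*,\Psw)
  =E\left[\ln\frac{\prod_{i=1}^nf(X_i)}{\psw(X^n)}\right]
  \leq\sum_{i=1}^n r_i(P^*,Q_\s)-\ln\pi(\s)
  \leq3(1+4L)\,n^{1/3}-\ln\pi(\s).
\]
Finally, $m=O(\ln n)$, all $t_j$ and $k_j$ are at most $n$, and
$\pit(t_j\mid t_j>t_{j-1})\geq\pit(t_j)$. The assumptions on the prior
therefore give $-\ln\pi(\s)=O((\ln n)^2)$, and this term does not depend on
$P^*$.\qed

\begin{thebibliography}{99}

\bibitem[Barron(1985)]{Barron85}
A.~R. Barron.
\newblock \emph{Logically Smooth Density Estimation}.
\newblock PhD thesis, Stanford University, 1985.

\bibitem[Doob(1949)]{Doob49}
J.~L. Doob.
\newblock Application of the theory of martingales.
\newblock In \emph{Le Calcul des Probabilit\'es et ses Applications}, pages
23--27. CNRS, Paris, 1949.

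\bibitem[Halmos(1950)]{Halmos50}
P.~R. Halmos.
\newblock \emph{Measure Theory}.
\newblock Van Nostrand, 1950.

\bibitem[Kakutani(1948)]{Kakutani48}
S.~Kakutani.
\newblock On equivalence of infinite product measures.
\newblock \emph{Annals of Mathematics}, 49:214--224, 1948.

\bibitem[Koolen and De Rooij(2008)]{KoolenDeRooij08}
W.~Koolen and S.~de Rooij.
\newblock Combining expert advice efficiently.
\newblock arXiv:0802.2015, 2008.

\bibitem[Kraft(1955)]{Kraft55}
C.~Kraft.
\newblock Some conditions for consistency and uniform consistency of
statistical procedures.
\newblock \emph{University of California Publications in Statistics},
2:125--142, 1955.

\bibitem[Le~Cam(1986)]{LeCam86}
L.~Le~Cam.
\newblock \emph{Asymptotic Methods in Statistical Decision Theory}.
\newblock Springer, 1986.

\bibitem[Rissanen et~al.(1992)]{RSY92}
J.~Rissanen, T.~P. Speed, and B.~Yu.
\newblock Density estimation by stochastic complexity.
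\newblock \emph{IEEE Transactions on Information Theory}, 38:315--323, 1992.

\bibitem[Van der Pas and Gr\"unwald(2014)]{PasGrunwald14}
S.~van der Pas and P.~Gr\"unwald.
\newblock Almost the best of three worlds: Risk, consistency and optional
stopping for the switch criterion in nested model selection.
\newblock arXiv:1408.5724, 2014.

\bibitem[Van Erven et~al.(2007)]{EGR07}
T.~van Erven, P.~Gr\"unwald, and S.~de Rooij.
\newblock Catching up faster in Bayesian model selection and model averaging.
\newblock In \emph{Advances in Neural Information Processing Systems 20},
pages 417--424, 2007.

\bibitem[Van Erven et~al.(2008)]{EGR08}
T.~van Erven, P.~Gr\"unwald, and S.~de Rooij.
\newblock Catching up faster by switching sooner: A prequential solution to
the AIC-BIC dilemma.
\newblock arXiv:0807.1005, 2008.

\bibitem[Van Erven et~al.(2012)]{EGR12}
T.~van Erven, P.~Gr\"unwald, and S.~de Rooij.
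\newblock Catching up faster by switching sooner: A predictive approach to
adaptive estimation with an application to the AIC-BIC dilemma.
\newblock \emph{Journal of the Royal Statistical Society, Series B},
74(3):361--397, 2012.

\bibitem[Ville(1939)]{Ville39}
J.~Ville.
\newblock \emph{\'Etude Critique de la Notion de Collectif}.
\newblock Gauthier-Villars, 1939.

\bibitem[Walker(2004)]{Walker04}
S.~Walker.
\newblock New approaches to Bayesian consistency.
\newblock \emph{Annals of Statistics}, 32:2028--2043, 2004.

\bibitem[Yu and Speed(1992)]{YuSpeed92}
B.~Yu and T.~P. Speed.
\newblock Data compression and histograms.
\newblock \emph{Probability Theory and Related Fields}, 92:195--229, 1992.

\end{thebibliography}

\end{document}
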